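\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rd}{{\rm d}}
\newcommand{\ph}{\varphi}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short derivation of the two-dimensional nonlinear Schr\"odinger equation
from a bound on the kinetic energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Kirkpatrick, Schlein and Staffilani that a
two-dimensional Bose condensate with bounded energy per particle, on the plane or on a periodic
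square, evolves by the cubic nonlinear Schr\"odinger equation. We differentiate the probability
that $k$ given particles all lie in the condensate, and sum over $k$ with weights $1/k$. The
resulting bound telescopes to the kinetic energy of one particle. Neither the infinite hierarchy
nor higher energy estimates are needed, and every scaling exponent $\beta>0$ is allowed.
\end{abstract}

\section{Introduction}

In a Bose-Einstein condensate, all but a vanishing fraction of the particles share one wave
function. This property is expected to survive the many-body evolution, with the shared wave
function moving according to the cubic nonlinear Schr\"odinger equation. In two dimensions this was
proved by Kirkpatrick, Schlein and Staffilani \cite{KSS}. The purpose of this note is to give a
short proof of their theorem.

\medskip

Let $\Lambda$ be $\bR^2$, or the square $[-L,L]^2$ with periodic boundary conditions. On the space
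$L^2_s(\Lambda^N)$ of symmetric wave functions, the Hamiltonian is
\begin{equation}\label{eq:ham}
H_N=-\sum_{j=1}^N\Delta_{x_j}+\frac1N\sum_{i<j}V_N(x_i-x_j),\qquad V_N(x)=N^{2\beta}V(N^\beta x).
\end{equation}
On the square, $V$ is extended by zero before it is rescaled, and $V_N$ is then continued
periodically. For a unit vector $\psi_N$ we put $\psi_{N,t}=e^{-iH_Nt}\psi_N$. The marginal
$\gamma^{(k)}_{N,t}$ is the partial trace of $|\psi_{N,t}\ra\la\psi_{N,t}|$ over $N-k$ particles.

\begin{theorem}\label{thm:main}
Let $\beta>0$, let $V\in L^1(\Lambda)\cap L^\infty(\Lambda)$ be even and non-negative, and put
$b_0=\int_\Lambda V$. Let $\psi_N\in L^2_s(\Lambda^N)$ be unit vectors such that, for some
$\ph\in L^2(\Lambda)$,
\begin{equation}\label{eq:hyp}
\sup_N\frac1N\la\psi_N,H_N\psi_N\ra<\infty
\qquad\text{and}\qquad
\lim_{N\to\infty}\tr\left|\gamma^{(1)}_{N,0}-|\ph\ra\la\ph|\right|=0 .
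\end{equation}
Then $\ph\in H^1(\Lambda)$, and for all $t\in\bR$ and $k\geq1$,
\begin{equation}\label{eq:claim}
\lim_{N\to\infty}\tr\left|\gamma^{(k)}_{N,t}-|\ph_t\ra\la\ph_t|^{\otimes k}\right|=0 ,
\end{equation}
where
\begin{equation}\label{eq:nls}
i\partial_t\ph_t=-\Delta\ph_t+b_0|\ph_t|^2\ph_t,\qquad\ph_0=\ph .
\end{equation}
\end{theorem}

{\it Remark.} This contains \cite[Theorem 1.1]{KSS}, where $V\in W^{2,\infty}$ and $0<\beta<3/4$.
(Evenness and integrability are implicit there, since $H_N$ acts on $L^2_s$ and $b_0$ is finite.)
We quote only two results. One is the Sobolev embedding
$H^\tau(\Lambda)\subset L^{2/(1-\tau)}(\Lambda)$ for $0\leq\tau<1$. The other is needed to state
the theorem: for $\ph\in H^1(\Lambda)$ and $b_0\geq0$, equation (\ref{eq:nls}) has a global solution
in $C(\bR,H^1(\Lambda))$, which conserves mass and energy \cite{GV,B}.

\medskip

The proof works at finite $N$, with the quantities
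\begin{equation}\label{eq:Phi}
a_k(t)=1-\la\ph_t^{\otimes k},\gamma^{(k)}_{N,t}\ph_t^{\otimes k}\ra,
\qquad
\Phi(t)=\sum_{k=1}^K\frac{a_k(t)}{k}.
\end{equation}
Imagine testing the particles one after another for being in the state $\ph_t$. Then $a_k$ is the
probability of a failure among the first $k$ tests. Up to small errors and a factor $o(\log K)$, we
bound $\dot a_k/k$ by the kinetic energy of the last particle on the event that the \emph{first}
failure occurs at test $k$. These events are disjoint, so energy conservation controls the sum over
$k$. Thus $\Phi(t)=o(\log K)$ when first $N\to\infty$ and then $K\to\infty$. Since
$\Phi\geq a_1\log K$, this forces $a_1(t)\to0$.

\medskip

The proof in \cite{KSS} follows the strategy of Spohn \cite{Sp} and of Erd\H{o}s, Schlein and Yau
\cite{ESY}. It requires an energy cutoff on the data, lower bounds for all powers of $H_N$,
compactness of the marginals, convergence to the Gross-Pitaevskii hierarchy, and uniqueness for
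that hierarchy. The last step combines the method of Klainerman and Machedon \cite{KM} with, on the
square, a count of lattice points; see \cite{HS} for other tori. Uniqueness was later simplified by
means of the quantum de Finetti theorem \cite{CHPS,HTX}, and reduced to uniqueness for
(\ref{eq:nls}) by means of Liouville equations in infinite dimensions \cite{ALR}. These advances
leave the first four steps in place. Our argument uses none of the five.

\medskip

The closest earlier work is the counting method of Pickl \cite{P1,KP,P2}. With it, Jeblick, Leopold
and Pickl \cite{JLP} treated all $\beta>0$ on $\bR^2$, and also the Gross-Pitaevskii scaling, which
we do not reach. They assume that $\ph_t\in H^3$ and that the energy per particle converges to the
energy of $\ph$. Neither assumption follows from (\ref{eq:hyp}). The norm approximations of
\cite{NN,BDN,R} give finer information and allow attraction, but they too need a smoother
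condensate, as well as a bounded expected number of initial excitations.

\medskip

We borrow several ideas. By symmetry, $\Phi$ is a weighted counting functional in the sense of
\cite{P1}. The decomposition and the averaging over particles in Section \ref{sec:mf} come from
\cite{P1,KP}, and Section \ref{sec:smooth} is a Fourier version of the smearing of the potential in
\cite{P2,JLP}. Logarithmic losses in the Sobolev inequality are the basis of the uniqueness proofs
of Yudovich \cite{Y} and, for (\ref{eq:nls}), of Vladimirov \cite{V}. Showing that a logarithmic
functional grows by less than its maximal size is a device from the theory of rough flows
\cite{CD,BC}. Bounds on the derivative at level $k$ by an increment between consecutive levels
occur, for classical relative entropies, in the work of Lacker \cite{La}. What appears to be new is
the choice (\ref{eq:Phi}) together with the telescoping bound (\ref{eq:tele}). It removes the need
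both for convergence of the energy and for its higher moments.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first fix the notation. The $L^2$ norm and the operator norm are written $\|\cdot\|$, and scalar
products are linear in the second entry. We set $S_j=(1-\Delta_{x_j})^{1/2}$,
$\la\xi\ra=(1+|\xi|^2)^{1/2}$ and $\wh f(\xi)=\int_\Lambda\rd x\,e^{-i\xi\cdot x}f(x)$. The measure
$\rd\xi$ is normalized so that $\int\rd\xi\,|\wh f|^2=\|f\|^2$; on the square it is a multiple of
the counting measure on $(\pi/L)\bZ^2$. The two domains need not be distinguished again.

For a unit vector $u\in H^1(\Lambda)$, let $\rho=|u|^2$, let $p_j$ be the projection $|u\ra\la u|$
in the variable $x_j$, and put
\[
q_j=1-p_j,\qquad P_k=p_1\cdots p_k,\qquad P_0=1 .
\]
In this section we take $u=\ph_t$. For $M\geq2$, define $W=W_M$ by
$\wh W(\xi)=b_0e^{-|\xi|^2/M^2}$. As a multiple of the heat kernel, $W$ is even and non-negative,
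with $\|W\|_1=b_0$ and $\|W\|_\infty\leq CM^2$. We write
\[
\ell_M(u)=\big\|W_M*|u|^2\big\|_\infty .
\]
The true potential satisfies
\begin{equation}\label{eq:VN}
\|V_N\|_1=b_0,\qquad\|V_N\|_\infty\leq CN^{2\beta},\qquad
\lim_{N\to\infty}\wh V_N(\xi)=b_0\quad\text{for every }\xi .
\end{equation}
Constants $C$ depend only on $\Lambda$, $V$, $\beta$ and the number $A$ in (\ref{eq:apri}) below.

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\it Step 1. A-priori bounds.} Symmetry, energy conservation and $V\geq0$ give
$\|S_1\psi_{N,t}\|^2\leq1+N^{-1}\la\psi_N,H_N\psi_N\ra$. Testing the convergence in (\ref{eq:hyp})
against the bounded operator $\min(1-\Delta,R)$ and letting $R\to\infty$, we see that the unit
vector $\ph$ lies in $H^1$. By the conservation laws for (\ref{eq:nls}), there is therefore an $A$
such that
\begin{equation}\label{eq:apri}
\|S_1\psi_{N,t}\|\leq A,\qquad\|\ph_t\|_{H^1}\leq A\qquad\text{for all $N$ and $t$.}
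\end{equation}

\medskip

{\it Step 2. Reduction to $a_1$.} Write $\psi=\psi_{N,t}$, so that $a_k=\la\psi,(1-P_k)\psi\ra$.
Fix an integer $K\geq2$, and let $N\geq2K$ be large. From $q_1\leq1-P_k\leq q_1+\dots+q_k$ we get
$a_1\leq a_k\leq ka_1$, and hence
\begin{equation}\label{eq:compare}
a_1\log K\leq\Phi\leq Ka_1 .
\end{equation}
For unit vectors $f,g$, the trace norm of $|f\ra\la f|-|g\ra\la g|$ is
$2(1-|\la f,g\ra|^2)^{1/2}$. Diagonalizing $\gamma^{(k)}_{N,t}$ and using the concavity of the
square root, we bound the trace norm in (\ref{eq:claim}) by $2\sqrt{a_k}\leq2\sqrt{ka_1}$. So it
suffices to show that $a_1(t)\to0$ as $N\to\infty$. At $t=0$ this holds by (\ref{eq:hyp}).

\medskip

{\it Step 3. The derivative of $a_k$.} Since $V_N$ is bounded and $H^1\subset L^6$, the functions
$e^{-it\sum_j\Delta_{x_j}}\psi_{N,t}$ and $e^{-it\Delta}\ph_t$ are continuously differentiable with
values in $L^2$. Substituting them for $\psi_{N,t}$ and $\ph_t$ does not change $a_k$. Thus $a_k$
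is $C^1$, and
\[
\dot a_k=2\im\Big\la\psi,\Big(\frac1N\sum_{i<j}V_N(x_i-x_j)
-b_0\sum_{i=1}^k\rho(x_i)\Big)P_k\psi\Big\ra .
\]
The pairs with $k<i<j$ drop out, because their potentials commute with $P_k$. For every other pair,
Lemma \ref{lm:log} at scale $N^\beta$ gives
\[
|\la\psi,V_N(x_i-x_j)P_k\psi\ra|\leq C\log N\,\|S_i\psi\|\,\|S_iP_k\psi\|\leq C\log N .
\]
The $k(N-k)$ pairs with $i\leq k<j$ contribute equally, and fewer than $k^2$ pairs have $j\leq k$.
Hence
\begin{equation}\label{eq:der}
\frac{\dot a_k}{k}=2\im\big\la\psi,\big(V_N(x_k-x_{k+1})-b_0\rho(x_k)\big)P_k\psi\big\ra
+O\Big(\frac{k\log N}{N}\Big).
\end{equation}
Define $\Psi_k\in L^2_s(\Lambda^{N-k+1})$ by $P_{k-1}\psi=\ph_t^{\otimes(k-1)}\otimes\Psi_k$, and
number its variables starting from $1$. Then $\|S_1\Psi_k\|\leq A$. Since $P_{k-1}$ commutes with
the potentials in (\ref{eq:der}), the main term there equals $2D(\Psi_k)$, where
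\begin{equation}\label{eq:D}
D(\Psi)=\im\big\la\Psi,\big(V_N(x_1-x_2)-b_0\rho(x_1)\big)p_1\Psi\big\ra .
\end{equation}

\medskip

{\it Step 4. Summation over $k$.} Take $M=K^4$. Propositions \ref{prop:smooth} and \ref{prop:mf}
below show that, for $N$ large enough depending on $K$ but not on $t$,
\begin{equation}\label{eq:key}
|D(\Psi_k)|\leq C\sqrt{\ell_M(\ph_t)\log M}\;\|S_2q_1\Psi_k\|^2+\frac CK,\qquad1\leq k\leq K.
\end{equation}
The projections $P_{k-1}q_k=P_{k-1}-P_k$ commute with $S_N$. By the symmetry of $\psi$,
\begin{equation}\label{eq:tele}
\sum_{k=1}^K\|S_2q_1\Psi_k\|^2=\sum_{k=1}^K\la S_N\psi,(P_{k-1}-P_k)S_N\psi\ra
\leq\|S_N\psi\|^2\leq A^2 .
\end{equation}
Summing (\ref{eq:der}) over $k\leq K$, we obtain, for large $N$ and all $t$,
\begin{equation}\label{eq:dPhi}
|\dot\Phi(t)|\leq C\sqrt{\ell_M(\ph_t)\log M}+C .
\end{equation}

\medskip

{\it Step 5. Passage to the limit.} For fixed $K$, (\ref{eq:compare}) shows that $\Phi(0)\to0$ as
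$N\to\infty$. We integrate (\ref{eq:dPhi}), divide by $\log K=\frac14\log M$, and use
(\ref{eq:compare}) again:
\[
\limsup_{N\to\infty}\;\sup_{|t|\leq T}a_1(t)\leq
C\int_{-T}^T\rd s\,\Big(\frac{\ell_M(\ph_s)}{\log M}\Big)^{1/2}+\frac{CT}{\log M}.
\]
The left side does not depend on $M$. By Lemma \ref{lm:log}, the integrand is uniformly bounded and
tends to zero for each $s$ as $M=K^4\to\infty$. Dominated convergence finishes the proof.
\end{proof}

\section{Smoothing of the Interaction}\label{sec:smooth}

It remains to prove (\ref{eq:key}), which involves no dynamics. In this section and the next, $u$
is any unit vector with $\|u\|_{H^1}\leq A$, and $\Psi\in L^2_s(\Lambda^n)$, with $n\geq3$, is any
function with $\|S_1\Psi\|\leq A$. We compare $D(\Psi)$ with
\[
D_M(\Psi)=\im\big\la\Psi,\big(W(x_1-x_2)-(W*\rho)(x_1)\big)p_1\Psi\big\ra .
\]
Both sections use the following inequality, obtained by expanding the square. If the vectors
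$Y_2,\dots,Y_n$ have equal norms, and $|\la Y_i,Y_j\ra|$ is the same for all $i\neq j$, then
\begin{equation}\label{eq:avg}
\Big\|\frac1{n-1}\sum_{j=2}^nY_j\Big\|^2\leq\frac{\|Y_2\|^2}{n-1}+|\la Y_2,Y_3\ra| .
\end{equation}

\begin{proposition}\label{prop:smooth}
For every $M\geq2$ there is an $N_0$, independent of $u$ and $\Psi$, such that
\[
|D(\Psi)-D_M(\Psi)|\leq CM^{-1/4}\qquad\text{whenever $N\geq N_0$ and $n\geq N/2$.}
\]
\end{proposition}

\begin{proof}
Fix $\sigma\in[3/4,1)$ with $2\beta(1-\sigma)<1$. Put $U=V_N-W$ and $g=W*\rho-b_0\rho$, so that
\[
D(\Psi)-D_M(\Psi)=\im\,(I_1+I_2),\qquad
I_1=\la\Psi,g(x_1)p_1\Psi\ra,\qquad I_2=\la\Psi,U(x_1-x_2)p_1\Psi\ra .
\]
Write $p_1\Psi=u(x_1)\chi(x_2,\dots,x_n)$. Then $\chi$ is symmetric and
$\|\chi\|\leq\|S_2\chi\|\leq A$. Let $F(\xi)\in L^2_s(\Lambda^{n-1})$ be the Fourier transform of
$\overline{u(x_1)}\,\Psi$ in the variable $x_1$. Lemma \ref{lm:prod}, applied in that variable,
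gives
\begin{equation}\label{eq:F}
\int\rd\xi\,\la\xi\ra^{2\sigma}\|F(\xi)\|^2\leq C\|u\|_{H^1}^2\|S_1\Psi\|^2\leq C .
\end{equation}
Since $1-e^{-|\xi|^2/M^2}\leq(|\xi|/M)^\sigma$, Plancherel's theorem and (\ref{eq:F}) yield
\[
|I_1|=\Big|\int\rd\xi\,\wh g(\xi)\,\la F(\xi),\chi\ra\Big|
\leq C\|g\|_{H^{-\sigma}}\leq CM^{-\sigma}\|\rho\|\leq CM^{-3/4}.
\]

In $I_2$ we use the symmetry to average over the second particle:
\[
I_2=\int\rd\xi\,\wh U(\xi)\,\Big\la F(\xi),\frac1{n-1}\sum_{j=2}^ne^{-i\xi\cdot x_j}\chi\Big\ra .
\]
Here $\la e^{-i\xi\cdot x_3}\chi,e^{-i\xi\cdot x_2}\chi\ra=\wh r(\xi)$, where
\[
r(y)=\int\rd x_3\cdots\rd x_n\,|\chi(x_3+y,x_3,\dots,x_n)|^2 .
\]
Minkowski's inequality and $H^1\subset L^4$ give $\|r\|\leq C\|S_2\chi\|^2\leq C$. By the Schwarz
inequality, (\ref{eq:F}) and (\ref{eq:avg}),
\begin{equation}\label{eq:I2}
\begin{split}
|I_2|^2&\leq C\int\rd\xi\,\frac{|\wh U(\xi)|^2}{\la\xi\ra^{2\sigma}}
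\Big(\frac1N+|\wh r(\xi)|\Big)\\
&\leq\frac CN\int\rd\xi\,\frac{|\wh U(\xi)|^2}{\la\xi\ra^{2\sigma}}
+C\Big(\int\rd\xi\,\frac{|\wh U(\xi)|^4}{\la\xi\ra^3}\Big)^{1/2}.
\end{split}
\end{equation}
The right side no longer involves $u$ or $\Psi$. By (\ref{eq:VN}) we have $|\wh U|\leq2b_0$, and
$\|U\|^2\leq CN^{2\beta}$ once $N^\beta\geq M$. Using the first bound for $|\xi|\leq N^\beta$ and
the second for $|\xi|>N^\beta$, we find that the first term is at most $CN^{2\beta(1-\sigma)-1}$,
which tends to zero. By (\ref{eq:VN}) and dominated convergence, the last integral in
(\ref{eq:I2}) tends, as $N\to\infty$, to
\[
b_0^4\int\rd\xi\,\frac{(1-e^{-|\xi|^2/M^2})^4}{\la\xi\ra^3}
\leq C\int\rd\xi\,\frac{\min(1,|\xi|^2/M^2)}{\la\xi\ra^3}\leq\frac CM .
\]
Hence $|I_2|\leq CM^{-1/4}$ for large $N$.
\end{proof}

\section{Estimate for the Smoothed Interaction}\label{sec:mf}

\begin{proposition}\label{prop:mf}
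For every $M\geq2$,
\[
|D_M(\Psi)|\leq C\sqrt{\ell_M(u)\log M}\;\|S_2q_1\Psi\|^2+CM^2n^{-1/2}.
\]
\end{proposition}

\begin{proof}
Abbreviate $\ell=\ell_M(u)$, $W_{ij}=W(x_i-x_j)$ and $Z=W_{12}-(W*\rho)(x_1)$. The identity
$p_jW_{ij}p_j=(W*\rho)(x_i)\,p_j$ implies
\begin{equation}\label{eq:Wp}
\|W_{ij}^{1/2}p_j\|\leq\sqrt\ell\qquad\text{and}\qquad Zp_2=q_2W_{12}p_2 .
\end{equation}
Since $\la p_1\Psi,Zp_1\Psi\ra$ is real, we have $D_M(\Psi)=\im\la q_1\Psi,Zp_1\Psi\ra$. Inserting
$1=q_2+p_2$ gives
\begin{equation}\label{eq:two}
D_M(\Psi)=\im\la q_1\Psi,Zp_1q_2\Psi\ra+\im\la q_1\Psi,Y_2\ra,
\qquad Y_j=q_jW_{1j}p_jp_1\Psi .
\end{equation}
Note that $\|q_j\Psi\|=\|q_1\Psi\|$ for every $j$. By (\ref{eq:Wp}), the first term obeys
\[
|\la q_1\Psi,Zp_1q_2\Psi\ra|\leq\sqrt\ell\,\|W_{12}^{1/2}q_1\Psi\|\,\|q_1\Psi\|+\ell\,\|q_1\Psi\|^2 .
\]

In the second term of (\ref{eq:two}), symmetry lets us replace $Y_2$ by the average of
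$Y_2,\dots,Y_n$. We have $\|Y_2\|\leq CM^2$. Moving $q_2$ and $q_3$ to the opposite sides of the
scalar product, and using (\ref{eq:Wp}) four times, we also have
\[
|\la Y_2,Y_3\ra|
=\big|\big\la(W_{12}^{1/2}p_2)(W_{13}^{1/2}p_1)\,q_3\Psi,\;
(W_{13}^{1/2}p_3)(W_{12}^{1/2}p_1)\,q_2\Psi\big\ra\big|
\leq\ell^2\|q_1\Psi\|^2 .
\]
Thus (\ref{eq:avg}) gives $|\la q_1\Psi,Y_2\ra|\leq\ell\,\|q_1\Psi\|^2+CM^2n^{-1/2}$.

Finally, Lemma \ref{lm:log} shows that $\|W_{12}^{1/2}q_1\Psi\|\leq C\sqrt{\log M}\,\|S_2q_1\Psi\|$
and $\ell\leq C\sqrt{\ell\log M}$. Since $\|q_1\Psi\|\leq\|S_2q_1\Psi\|$, the two bounds add up to
the claim.
\end{proof}

\appendix

\section{Two Sobolev type inequalities}

The first lemma rests on the frequency splitting familiar from the inequality of Brezis and
Gallou\"et \cite{BG}. A bound of the form (\ref{eq:log}) is also used in \cite{R}.

\begin{lemma}\label{lm:log}
Let $M\geq2$, and let $w\geq0$ satisfy $\|w\|_1\leq B$ and $\|w\|_\infty\leq BM^2$. Then
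\begin{equation}\label{eq:log}
\big\|w*|f|^2\big\|_\infty\leq CB\log M\,\|f\|_{H^1}^2\qquad\text{for all }f\in H^1(\Lambda).
\end{equation}
Consequently $w(x_1-x_2)\leq CB\log M\,S_j^2$ as quadratic forms, for $j=1,2$. Moreover,
$\ell_M(f)/\log M\to0$ as $M\to\infty$, for each fixed $f\in H^1(\Lambda)$.
\end{lemma}

\begin{proof}
Write $f=f_<+f_>$, where $f_<$ contains the frequencies $|\xi|\leq M$. Then
\[
\|f_<\|_\infty^2\leq\|f\|_{H^1}^2\int_{|\xi|\leq M}\frac{\rd\xi}{\la\xi\ra^2}
\leq C\log M\,\|f\|_{H^1}^2,
\qquad\|f_>\|^2\leq M^{-2}\|f\|_{H^1}^2 .
\]
Since $w*|f|^2\leq2\|w\|_1\|f_<\|_\infty^2+2\|w\|_\infty\|f_>\|^2$, this proves (\ref{eq:log}). The
form bound follows by freezing the other variable. For $h\in H^1\cap L^\infty$, (\ref{eq:log})
gives
\[
\ell_M(f)\leq2b_0\|h\|_\infty^2+C\log M\,\|f-h\|_{H^1}^2 .
\]
Such $h$ are dense in $H^1$, which proves the last assertion.
\end{proof}

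\begin{lemma}\label{lm:prod}
For $0<\sigma<1$ we have $\|fg\|_{H^\sigma}\leq C_\sigma\|f\|_{H^1}\|g\|_{H^1}$.
\end{lemma}

\begin{proof}
By H\"older's inequality and $H^1\subset L^{2/(1-\sigma)}$, the norms of $fg$ and $\nabla(fg)$ in
$L^{2/(2-\sigma)}$ are at most $C_\sigma\|f\|_{H^1}\|g\|_{H^1}$. Now use the embedding
$L^{2/(2-\sigma)}\subset H^{\sigma-1}$, which is dual to $H^{1-\sigma}\subset L^{2/\sigma}$.
\end{proof}

\end{document}
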